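# Optimality of the Karhunen–Loève basis for nonlinear approximation of Gaussian measures on Hilbert spaces, up to one term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the approximation of a centred Gaussian vector in a separable Hilbert space by its $k$ largest coefficients in an orthonormal basis. Mallat and Zeitouni conjectured that the Karhunen–Loève basis minimises the mean square error. We prove the conjecture up to a single term: for every covariance and every $k$, the Karhunen–Loève basis with $k+1$ terms is at least as accurate as any orthonormal basis with $k$ terms. For the retained energy, this improves the known comparison factor $1+O(k^{-1/2})$ to $1+1/k$. For the error, the proof gives the explicit factor $36$ in general, and $1+O(1/k)$ for polynomially decaying spectra. We then show that no extra term is needed for the worst-case error over the Cameron–Martin ball, or when only one coefficient is discarded. The conjecture in its original form remains open for general $k$.

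**Keywords:** Gaussian measure, Karhunen–Loève expansion, best $k$-term approximation, order statistics, low-rank posterior approximation

**MSC codes:** Primary: 60G15, 41A46; Secondary: 60E15, 62G30, 62F15

## 1 Introduction

A Gaussian signal is commonly compressed by expanding it in an orthonormal basis and keeping $k$ coefficients. If their positions are fixed in advance, the best basis is the Karhunen–Loève (KL) basis, which consists of eigenvectors of the covariance.

The same principle governs low-rank approximation in linear Gaussian inverse problems. Carere and Lie [2], extending [9], average the error of an approximate posterior mean over the data. This turns the search over all competitors into a spectral problem for one operator, which is solved by truncation.

One can do better by keeping the $k$ largest coefficients of each realisation. The approximation is then nonlinear, and it is no longer clear which basis is best. In 2000, Mallat and Zeitouni [7] conjectured that the KL basis remains optimal, and proved this for $k=1$.

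Two general comparisons are known. Litvak and Tikhomirov [6] showed that the error of the KL basis is within a universal factor of the optimum; the factor given by their proof exceeds $10^4$. Gao, Ji and Liu [4] showed that the energy retained by the KL basis is within a factor $1+O(k^{-1/2})$ of the optimum. The latter result gives little information about the error, which is usually a small part of the total energy.

In this work we measure the possible advantage of another basis by the number of terms that it saves. We show that it never saves more than one.

### 1.1 Challenges of adaptive truncation

The retained positions depend on all coefficients at once, so the averaged error is not a trace and the Eckart–Young theorem does not apply. One might instead compare a given basis with independent coefficients of the same variances. An example of van Handel, recorded in [7], shows that this comparison fails in dimension three.

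Following [4], we replace the random cut-off between kept and discarded coefficients by a deterministic threshold. Averaging then leads to a spectral problem, as in [2]. The difficulty is to bound what is lost in this replacement, uniformly over all spectra and with the correct constant.

### 1.2 Contributions

The first contribution is Theorem 4.2, which proves the Mallat–Zeitouni conjecture up to one term, in any dimension and with no condition on the spectrum. Together with Corollary 4.3, it sharpens the comparisons of both [4] and [6]. The new ingredient is Proposition 4.1, an inequality for order statistics of independent Gaussian variables.

The second contribution consists of two exact results. Theorem 5.1 solves the worst-case version of the problem for every $k$. Proposition 5.2 proves the original conjecture when one coefficient is discarded.

We do not remove the extra term for general $k$. Remark 4.4 shows that the threshold method cannot replace it by any fixed fraction of a term.

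### 1.3 Outline

Section 2 formulates the problem and Section 3 derives a spectral lower bound. Section 4 contains the main theorem, and Section 5 the exact results. We give two examples in Section 6 and conclude in Section 7. Auxiliary results are in Appendix A and proofs are in Appendix B.

### 1.4 Notation

Throughout, $\mathcal H$ is a real separable Hilbert space, and ONB stands for orthonormal basis. We write $g$ for a standard normal variable, $\varphi$ for its density, and $u_+=\max(u,0)$.

## 2 Adaptive $k$-term approximations

Let $X\sim\mathcal N(0,\mathcal C)$ take values in $\mathcal H$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the nonzero eigenvalues of $\mathcal C$, with orthonormal eigenvectors $e_1,e_2,\dots$. Completing these by an ONB of $\ker\mathcal C$ gives a KL basis $\mathcal B_{\rm KL}$.

For an ONB $\mathcal B=(b_i)_i$ and an integer $k\ge0$, define
$$
\sigma_k(x,\mathcal B)^2=\min_{|S|\le k}\sum_{i\notin S}\langle x,b_i\rangle^2,\qquad
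\mathcal E_k(\mathcal B)=\mathbb E\,\sigma_k(X,\mathcal B)^2 .
$$
The mean retained energy is $\mathcal T_k(\mathcal B)=\operatorname{tr}\mathcal C-\mathcal E_k(\mathcal B)$.

**Problem 2.1 (Mallat–Zeitouni).** Decide whether $\mathcal E_k(\mathcal B_{\rm KL})\le\mathcal E_k(\mathcal B)$ for every ONB $\mathcal B$ and every $k$.

## 3 Reduction to a spectral problem

For $\tau>0$, let $\psi_\tau(v)=\mathbb E\min(vg^2,\tau)$, and define
$$
L_k=\sup_{\tau>0}\Big(\sum_j\psi_\tau(\lambda_j)-k\tau\Big).
$$
The following bound is the threshold relaxation of [4], written for the error and on a Hilbert space.

**Proposition 3.1.** *For every ONB $\mathcal B$ and every $k\ge0$, it holds that $\mathcal E_k(\mathcal B)\ge L_k$.*

Since $L_k$ depends only on the spectrum, it remains to compare it with the error of the KL basis, whose coefficients are independent.

## 4 Optimality up to one term

**Proposition 4.1.** *Suppose that $\mathcal C$ has finite rank $n>k$, and put $X_j=\langle X,e_j\rangle$. Let $t>0$ be determined by*
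$$
\sum_{j=1}^n\mathbb P(|X_j|>t)=k+\tfrac13,
$$
*and let $R$ be the $(k+1)$-th largest of $|X_1|,\dots,|X_n|$. Then*
$$
\mathcal E_{k+1}(\mathcal B_{\rm KL})+\frac1{18}\,\mathbb E(R-t)_+^2\le\sum_{j=1}^n\psi_{t^2}(\lambda_j)-kt^2. \tag{1}
$$

The proof follows the number of coefficients above a moving level. A pointwise Gaussian inequality bounds the fluctuation of this count by the rate at which coefficients cross the level. An integration by parts then shows that the total cost of the fluctuation is at most the gain from one more term.

Combining Propositions 3.1 and 4.1 gives our main result.

**Theorem 4.2.** *For every centred Gaussian measure on $\mathcal H$, every ONB $\mathcal B$ and every $k\ge0$,*
$$
\mathcal E_{k+1}(\mathcal B_{\rm KL})\le\mathcal E_k(\mathcal B)
\qquad\text{and}\qquad
\mathcal E_k(\mathcal B_{\rm KL})\le36\,\mathcal E_k(\mathcal B).
$$

Thus, for any error tolerance, the KL basis needs at most one more term than any other basis. This holds even if the other basis is chosen with knowledge of the tolerance.

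**Corollary 4.3.** *Let $k\ge1$, let $\mathcal B$ be an ONB, and put $s_m=\sum_{j>m}\lambda_j$.*

1. *It holds that $\mathcal T_k(\mathcal B)\le(1+1/k)\,\mathcal T_k(\mathcal B_{\rm KL})$.*
2. *If $s_{2k}>0$, then*
$$
\mathcal E_k(\mathcal B_{\rm KL})\le\Big(1+\frac{4\,s_{\lfloor k/2\rfloor}}{k\,s_{2k}}\Big)\mathcal E_k(\mathcal B).
$$

**Remark 4.4 (Sharpness of the comparison with $L_k$).** Take $\mathcal C=I$ on $\mathbb R^n$ and $k=n-m$, with $m$ fixed and $n\to\infty$. The smallest of the variables $n\sqrt{2/\pi}\,|X_j|$ converge, with their moments, to the points of a unit rate Poisson process. Hence
$$
\frac{2n^2}{\pi}\,\mathcal E_{k}(\mathcal B_{\rm KL})\to\frac{m(m+1)(m+2)}3,\qquad
\frac{2n^2}{\pi}\,\mathcal E_{k+1}(\mathcal B_{\rm KL})\to\frac{m^3-m}3 .
$$
On the other hand, $(2n^2/\pi)L_k\to\sup_{\nu>0}\nu^2(m-2\nu/3)=m^3/3$. So for any $\varepsilon\in(0,1]$, the inequality
$$
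(1-\varepsilon)\,\mathcal E_{k+1}(\mathcal B_{\rm KL})+\varepsilon\,\mathcal E_k(\mathcal B_{\rm KL})\le L_k
$$
fails when $\varepsilon(m+1)>1/3$ and $n$ is large.

## 5 Exact optimality

We next replace the average over $X$ by a supremum over the Cameron–Martin ball
$$
\mathbb B=\{\mathcal C^{1/2}h:\ \|h\|\le1\}.
$$
Every compact ellipsoid centred at the origin with square-summable semi-axes is of this form.

**Theorem 5.1.** *For every ONB $\mathcal B$ and every $k<\operatorname{rank}\mathcal C$,*
$$
\sup_{x\in\mathbb B}\sigma_k(x,\mathcal B)^2\ \ge\ \sup_{x\in\mathbb B}\sigma_k(x,\mathcal B_{\rm KL})^2
=\sup_{k<l\le\operatorname{rank}\mathcal C}\frac{l-k}{\lambda_1^{-1}+\dots+\lambda_l^{-1}} .
$$

The value for the KL basis is due to Stepanets [10]. Lower bounds for arbitrary bases, up to constants, go back to Kashin [5]. Our proof selects extreme points of sections of the cube, and is related to the theorem of Ball and Prodromou [1] on such sections.

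For the average error, we obtain an exact result at the opposite end from the case $k=1$ of [7].

**Proposition 5.2.** *If $\dim\mathcal H=n<\infty$, then $\mathcal E_{n-1}(\mathcal B_{\rm KL})\le\mathcal E_{n-1}(\mathcal B)$ for every ONB $\mathcal B$.*

With [7], this answers Problem 2.1 affirmatively in dimension three.

## 6 Examples

**Example 6.1 (Brownian motion).** On $\mathcal H=L^2([0,1])$, Brownian motion has eigenvalues $\lambda_j=\pi^{-2}(j-\frac12)^{-2}$, so $s_m\sim(\pi^2m)^{-1}$. Corollary 4.3 gives
$$
1\le\frac{\mathcal E_k(\mathcal B_{\rm KL})}{\inf_{\mathcal B}\mathcal E_k(\mathcal B)}\le1+\frac{16+o(1)}k .
$$
The ratio is likewise $1+O(1/k)$ whenever $\lambda_j\asymp j^{-b}$ with $b>1$.

**Example 6.2 (Adaptive approximation of a posterior mean).** Consider the inverse problem of [2], with prior $\mathcal N(0,\mathcal C_{\rm pr})$, forward map $G$, noise covariance $\mathcal C_{\rm obs}$ and data $Y$. By [2, Section 5 and Appendix B], the posterior covariance has a square root $S_{\rm pos}$ such that the whitened posterior mean $W=S_{\rm pos}^{-1}m_{\rm pos}(Y)$ is centred Gaussian with covariance
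$$
\mathcal C_{\rm pr}^{1/2}G^*\mathcal C_{\rm obs}^{-1}G\,\mathcal C_{\rm pr}^{1/2}.
$$

Fix an ONB $\mathcal B$ before observing the data. After observing them, keep the $k$ largest coefficients of $W$, and leave the posterior covariance unchanged. The Kullback–Leibler divergence between the resulting Gaussian measure and the posterior is $\frac12\sigma_k(W,\mathcal B)^2$. By Theorem 4.2, the eigenbasis of the prior-preconditioned Hessian with $k+1$ terms has a data-averaged divergence no larger than that of any ONB with $k$ terms.

## 7 Conclusion

Optimising over all orthonormal bases saves at most one term relative to the KL basis, for every Gaussian measure on a separable Hilbert space. In the worst-case setting it saves nothing. By Remark 4.4, removing the last term in the average-case setting requires a lower bound stronger than $L_k$. The present bound uses only the variances of the competing coefficients, and none of their dependence structure.

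## Appendix A. Auxiliary results

**Lemma A.1.** *Let $x>0$, $p=\mathbb P(|g|>x)$ and $q=1-p$. Then*
$$
pq\le2x\varphi(x)\big(1-\tfrac34q\big).
$$

*Proof.* Since $1-\frac34q=(1+3p)/4$, we must show that
$$
\Lambda(x)=2x\varphi(x)-\frac{4p(1-p)}{1+3p}\ge0 .
$$
This function vanishes at $0$ and at infinity. Using $p'=-2\varphi$, we find
$$
\Lambda'(x)=\frac{2\varphi(x)}3\Big(\frac{16}{(1+3p)^2}-1-3x^2\Big).
$$
Thus $\Lambda'$ has the sign opposite to that of $\chi(x)=1+3p-4(1+3x^2)^{-1/2}$. It suffices to show that $\chi$ is first negative and then positive.

We have $\chi(0)=0$, $\chi(\infty)=1$ and
$$
\chi'(x)=6\varphi(x)\Big(\sqrt{8\pi\,\omega(x^2)}-1\Big),\qquad \omega(y)=\frac{ye^y}{(1+3y)^3}.
$$
The derivative of $\omega$ has the sign of $3y^2-5y+1$. So $\omega$ increases from $0$, then decreases to a local minimum at $y_0=(5+\sqrt{13})/6\in(1.434,1.435)$, and then increases. Moreover,
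$$
\omega(y_0)>\frac{1.434\,e^{1.434}}{5.305^3}>0.04>\frac1{8\pi}.
$$
Hence $\chi'$ changes sign exactly once, from negative to positive. The same is then true of $\chi$. ∎

**Lemma A.2.** *Let $N=B_1+\dots+B_n$, where the $B_j$ are independent Bernoulli variables with parameters $\pi_j\in(0,1)$. Let $0\le k<n$. Suppose that $p_1,\dots,p_n\in(0,1)$ satisfy*
$$
\sum_jp_j>k,\qquad (1-p_j)\pi_j\ge4p_j(1-\pi_j)\quad\text{for all }j.
$$
*Then $\mathbb E(k-N)_+\le\frac13\mathbb P(N\le k)$.*

*Proof.* We may assume $k\ge1$. Put $N^{(j)}=N-B_j$. Multiply the identity
$$
\sum_jp_j-N=\sum_j\big(p_j(1-B_j)-(1-p_j)B_j\big)
$$
by $1_{\{N=k\}}$ and take expectations. This gives
$$
0<\sum_jp_j(1-\pi_j)\big(\mathbb P(N^{(j)}=k)-4\,\mathbb P(N^{(j)}=k-1)\big).
$$
So at least one summand, with index $j$ say, is positive.

By Newton's inequalities, the probabilities of $N^{(j)}$ form a log-concave sequence. Therefore $\mathbb P(N^{(j)}=i-1)\le\frac14\mathbb P(N^{(j)}=i)$ for all $i\le k$. Adding the independent variable $B_j$ preserves these inequalities. Consequently,
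$$
\mathbb E(k-N)_+=\sum_{i\ge1}\mathbb P(N\le k-i)\le\sum_{i\ge1}4^{-i}\,\mathbb P(N\le k)=\tfrac13\mathbb P(N\le k).\qquad∎
$$

## Appendix B. Proofs of results

### B.1 Proofs of Section 3

*Proof of Proposition 3.1.* Put $Y_i=\langle X,b_i\rangle$. For any $\tau>0$ and $|S|\le k$,
$$
\sum_{i\notin S}Y_i^2\ge\sum_i\min(Y_i^2,\tau)-k\tau .
$$
Minimising over $S$ and averaging gives
$$
\mathcal E_k(\mathcal B)\ge\sum_i\psi_\tau(\langle\mathcal Cb_i,b_i\rangle)-k\tau .
$$
The function $\psi_\tau$ is concave and vanishes at zero. Also $\langle\mathcal Cb_i,b_i\rangle=\sum_j\lambda_j\langle b_i,e_j\rangle^2$, with weights of sum at most one. Jensen's inequality and Parseval's identity now give
$$
\sum_i\psi_\tau(\langle\mathcal Cb_i,b_i\rangle)\ge\sum_{i,j}\langle b_i,e_j\rangle^2\,\psi_\tau(\lambda_j)=\sum_j\psi_\tau(\lambda_j).\qquad∎
$$

### B.2 Proofs of Section 4

*Proof of Proposition 4.1.* By scaling, we may take $t=1$. For $x\in\mathbb R^n$, let $T(x)$ be the sum of the $k+1$ largest of the $x_j^2$. Subtracting both sides of (1) from $\sum_j\lambda_j$, we see that (1) is equivalent to
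$$
\mathbb E\,T(X_1,\dots,X_n)-k-\sum_j\mathbb E(X_j^2-1)_+\ge\frac1{18}\,\mathbb E(R-1)_+^2. \tag{2}
$$

**Step 1: modification below the threshold.** Let $p_j=\mathbb P(|X_j|>1)$ and $q_j=1-p_j$, and let $f_j$ be the density of $|X_j|$ at $1$. Define independent variables $Z_j\ge0$ by
$$
p_j(r):=\mathbb P(Z_j>r)=
\begin{cases}
p_j+f_j(1-r),&0\le r\le1,\\
\mathbb P(|X_j|>r),&r\ge1.
\end{cases}
$$
The density of $|X_j|$ is strictly decreasing. Hence $Z_j$ has an atom of mass $q_j-f_j>0$ at zero, and $Z_j$ is stochastically smaller than $|X_j|$. Each function $p_j(\cdot)$ is convex and continuously differentiable. We write $q_j(r)=1-p_j(r)$ and $\rho_j(r)=-p_j'(r)>0$.

Replacing $X_j$ by $Z_j$ can only decrease the first term of (2), and leaves the other terms unchanged. It therefore suffices to prove (2) for $Z$. From now on, $R$ is the $(k+1)$-th largest $Z_j$, and $\Xi$ is the left-hand side of (2) for $Z$.

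**Step 2: identities for the exceedance count.** Let $N_r=\#\{j:Z_j>r\}$, and let $N_r^{(j)}$ be the same count with index $j$ omitted. Define
$$
\mu(r)=\mathbb EN_r,\qquad \delta(r)=\mu(r)-k,\qquad P(r)=\mathbb P(N_r>k)=\mathbb P(R>r),
$$
$$
a_j(r)=\mathbb P(N_r^{(j)}=k),\qquad K(r)=\mathbb E\big[(N_r-\mu(r))1_{\{N_r>k\}}\big].
$$
The function $\delta$ is convex, is affine on $[0,1]$, and satisfies $\delta(1)=1/3$.

Conditioning on one variable at a time, as in Stein's method for Bernoulli sums [3], gives
$$
K(r)=\sum_jp_j(r)q_j(r)a_j(r),\qquad -P'(r)=\sum_j\rho_j(r)a_j(r). \tag{3}
$$
In particular, $R$ has density $\sum_j\rho_ja_j$ on $(0,\infty)$, and an atom of mass $\mathbb P(N_0\le k)$ at zero.

Next, $\mathbb E(N_r-k)_+=K(r)+\delta(r)P(r)$. The derivative of the left-hand side is
$$
-\sum_j\rho_j(r)\,\mathbb P(N_r^{(j)}\ge k)=-\sum_j\rho_j(r)\big(P(r)+q_j(r)a_j(r)\big).
$$
Since $\delta'=-\sum_j\rho_j$, it follows that
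$$
K'(r)=\sum_j\rho_j(r)a_j(r)\big(\delta(r)-q_j(r)\big). \tag{4}
$$
Finally, writing $K(0)=\mathbb E[(\mu(0)-N_0)1_{\{N_0\le k\}}]$, we get
$$
K(0)=\delta(0)\,\mathbb P(N_0\le k)+\mathbb E(k-N_0)_+. \tag{5}
$$

**Step 3: a representation of $\Xi$.** We have
$$
T(Z)=\int_0^\infty2r\min(N_r,k+1)\,dr,\qquad \mathbb E\min(N_r,k+1)=\mu-K-\delta P+P.
$$
Also,
$$
k+\sum_j\mathbb E(Z_j^2-1)_+=\int_0^12rk\,dr+\int_1^\infty2r\mu(r)\,dr .
$$
By Fubini's theorem,
$$
\Xi=\mathbb E\big[R^2+J(R)\big]-\int_0^\infty2rK(r)\,dr,\qquad J(r)=\int_r^12s\,\delta(s)\,ds. \tag{6}
$$

Replace $\delta$ in $J(r)$ by its chord between $r$ and $1$. For $r\le1$ this changes nothing. For $r>1$ it can only decrease $J(r)$, by convexity and the orientation of the integral. Hence
$$
J(r)\ge\frac{1-r}3\big((2r+1)\delta(r)+(r+2)\delta(1)\big).
$$
Since $\delta(1)=1/3$, we obtain
$$
r^2+J(r)\ge Q(r)+U(r)\delta(r), \tag{7}
$$
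where
$$
Q(r)=\frac{8r^2-r+2}9,\qquad U(r)=\frac{(1-r)(2r+1)}3 .
$$

**Step 4: integration by parts.** We have $2r+U'(r)=(2r+1)/3$ and $U(0)=1/3$. As $K$ has Gaussian decay,
$$
\int_0^\infty2rK\,dr=\int_0^\infty\frac{2r+1}3K\,dr+\int_0^\infty UK'\,dr+\frac{K(0)}3 .
$$
Insert this and (7) into (6), and use (3), (4) and (5). All terms containing $\delta$ cancel, leaving
$$
\begin{aligned}
\Xi\ge{}&\frac29\,\mathbb P(N_0\le k)-\frac13\,\mathbb E(k-N_0)_+\\
&+\int_0^\infty\sum_j\rho_j(r)a_j(r)\Big(Q(r)-\frac{2r+1}3\,\Theta_j(r)\Big)dr,
\end{aligned} \tag{8}
$$
where
$$
\Theta_j(r)=q_j(r)\Big(\frac{p_j(r)}{\rho_j(r)}+r-1\Big).
$$

**Step 5: the integrand.** For $r\ge1$, apply Lemma A.1 at $x=r/\sqrt{\lambda_j}$. Since $r\rho_j(r)=2x\varphi(x)$, this gives
$$
\Theta_j(r)\le r\big(1-\tfrac34q_j(r)\big)+q_j(r)(r-1)=r+q_j(r)\big(\tfrac r4-1\big).
$$
For $r\le1$, the definition of $Z_j$ and Lemma A.1 at $x=1/\sqrt{\lambda_j}$ give
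$$
\Theta_j(r)=\frac{p_jq_j}{f_j}-p_j(1-r)\le r+q_j\big(\tfrac14-r\big).
$$
In both cases,
$$
\Theta_j(r)\le\max\big\{r,\ \tfrac14,\ \tfrac54r-1\big\}.
$$
When $M$ is one of these three values, $9Q(r)-3(2r+1)M$ equals, respectively,
$$
2(r-1)^2,\qquad 8r^2-\tfrac52r+\tfrac54,\qquad \tfrac12r^2+\tfrac54r+5 .
$$
Each expression is at least $\frac12(r-1)_+^2$ for $r\ge0$. By (3), the integral in (8) is therefore at least $\frac1{18}\mathbb E(R-1)_+^2$.

**Step 6: the atom.** The count $N_0$ is a sum of independent Bernoulli variables with parameters $\pi_j=p_j+f_j\in(0,1)$. The inequality $q_j\pi_j\ge4p_j(1-\pi_j)$ is equivalent to $f_j(1+3p_j)\ge3p_jq_j$, which follows from Lemma A.1. Moreover, $\sum_jp_j=k+1/3>k$.

Lemma A.2 thus gives $\mathbb E(k-N_0)_+\le\frac13\mathbb P(N_0\le k)$. So the first line on the right of (8) is nonnegative. Together with Step 5, this proves (2). ∎

*Proof of Theorem 4.2.* By Proposition 3.1, it suffices to prove
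$$
\mathcal E_{k+1}(\mathcal B_{\rm KL})\le L_k,\qquad \mathcal E_k(\mathcal B_{\rm KL})\le36L_k. \tag{9}
$$
If $\operatorname{rank}\mathcal C\le k$, both errors vanish and $L_k\ge0$.

Suppose next that the rank is finite and exceeds $k$. The first inequality in (9) follows from (1). Let $L\le L_k$ be the right-hand side of (1). Since $\psi_{t^2}(\lambda_j)\ge t^2\,\mathbb P(|X_j|>t)$, we have $L\ge t^2/3$. Using $R^2\le3t^2+\frac32(R-t)_+^2$ and (1), we obtain
$$
\begin{aligned}
\mathcal E_k(\mathcal B_{\rm KL})&=\mathcal E_{k+1}(\mathcal B_{\rm KL})+\mathbb ER^2\\
&\le3t^2+27\Big(\mathcal E_{k+1}(\mathcal B_{\rm KL})+\tfrac1{18}\mathbb E(R-t)_+^2\Big)\le36L .
\end{aligned}
$$

In infinite rank, apply (9) to the projection of $X$ onto $\operatorname{span}(e_1,\dots,e_n)$. Its spectral bound is at most $L_k$. Its errors converge to those of $X$, because $\sigma_k(\cdot,\mathcal B_{\rm KL})$ is $1$-Lipschitz and the projections converge in mean square. Letting $n\to\infty$ proves (9). ∎

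*Proof of Corollary 4.3.* Let $R$ be the $(k+1)$-th largest modulus of the KL coefficients. Then $k\,\mathbb ER^2\le\mathcal T_k(\mathcal B_{\rm KL})$. By Theorem 4.2,
$$
\mathcal T_k(\mathcal B)\le\mathcal T_{k+1}(\mathcal B_{\rm KL})=\mathcal T_k(\mathcal B_{\rm KL})+\mathbb ER^2,
$$
which proves item 1.

For item 2, put $\ell=\lfloor k/2\rfloor$. The best $\ell$-term approximation discards at least $k+1-\ell$ coefficients of modulus at least $R$. Hence
$$
\tfrac k2\,\mathbb ER^2\le\mathcal E_\ell(\mathcal B_{\rm KL})\le s_\ell ,
$$
and Theorem 4.2 gives $\mathcal E_k(\mathcal B_{\rm KL})\le\mathcal E_k(\mathcal B)+2s_\ell/k$.

Furthermore, $\mathbb E\min(g^2,1)=1-2\varphi(1)>\frac12$, so $\psi_\tau(v)\ge\frac12\min(v,\tau)$. Taking $\tau=\lambda_{2k}$ in Proposition 3.1 gives $\mathcal E_k(\mathcal B)\ge s_{2k}/2$. Item 2 follows. ∎

### B.3 Proofs of Section 5

*Proof of Theorem 5.1.* Put $H_l=\sum_{j\le l}\lambda_j^{-1}$, and let $w$ be the last supremum in the statement.

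We first bound the error of the KL basis. Let $x\in\mathbb B$, and let $c_1\ge c_2\ge\dots$ be its squared KL coefficients in decreasing order. Since $\lambda_j^{-1}$ is nondecreasing, rearrangement gives $\sum_jc_j/\lambda_j\le1$. Summing by parts,
$$
\sigma_k(x,\mathcal B_{\rm KL})^2=\sum_l(c_l-c_{l+1})(l-k)_+\le w\sum_l(c_l-c_{l+1})H_l\le w .
$$

Now fix an ONB $\mathcal B$. Let $V_l=\operatorname{span}(e_1,\dots,e_l)$, and on this space let $A(x)=\sum_{j\le l}\langle x,e_j\rangle^2/\lambda_j$. Starting from $x_0=0$, we construct $x_l\in V_l$ such that
$$
\|x_l\|^2=l,\qquad \sup_i|\langle x_l,b_i\rangle|\le1,\qquad A(x_l)\le H_l. \tag{10}
$$
The set
$$
D_l=\Big\{x\in V_l:\ \|x\|^2\le l,\ \sup_i|\langle x,b_i\rangle|\le1\Big\}
$$
is compact and convex, and contains $x_{l-1}$. The function $A(x)-\|x\|^2/\lambda_l$ is concave on $V_l$. It therefore attains its minimum over $D_l$ at an extreme point, which we call $x_l$.

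Suppose that $\|x_l\|^2<l$. By Parseval's identity, fewer than $l$ coefficients of $x_l$ have modulus one. Hence some nonzero $h\in V_l$ is orthogonal to the corresponding $b_i$. The remaining coefficients are bounded away from one in modulus, since they are square-summable. Thus $x_l\pm\varepsilon h\in D_l$ for small $\varepsilon>0$, contradicting extremality.

So $\|x_l\|^2=l$. Comparing the values at $x_l$ and $x_{l-1}$ gives $A(x_l)\le A(x_{l-1})+\lambda_l^{-1}$, which completes the construction.

By (10), the vector $x_l/\sqrt{H_l}$ lies in $\mathbb B$, and its squared $k$-term error in $\mathcal B$ is at least $(l-k)/H_l$. Taking the supremum over $l$ gives the lower bound $w$ for every ONB, including $\mathcal B_{\rm KL}$. ∎

*Proof of Proposition 5.2.* If $\mathcal C$ is singular, the left-hand side is zero. Otherwise, let $Y_i=\langle X,b_i\rangle$, and let $d_1,\dots,d_n>0$ be the diagonal entries of the Cholesky factor of the covariance of $Y$.

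Given $Y_1,\dots,Y_{i-1}$, the variable $Y_i$ is normal with variance $d_i^2$. Shifting a centred normal variable can only decrease the probability of a symmetric interval. With $p(x)=\mathbb P(|g|>x)$, successive conditioning therefore gives
$$
\mathbb P\big(\min_i|Y_i|>r\big)\ge\prod_ip(r/d_i),\qquad r>0.
$$

The Cholesky factor has eigenvalues $d_i$ and singular values $\sqrt{\lambda_j}$. By Weyl's inequalities [8, Chapter 9], the vector $(\log d_i)_i$ is majorised by $(\log\sqrt{\lambda_j})_j$. The function $-\log p$ is convex and increasing, so $u\mapsto\log p(re^{-u})$ is concave. Hence
$$
\prod_ip(r/d_i)\ge\prod_jp\big(r/\sqrt{\lambda_j}\big)=\mathbb P\big(\min_j|\langle X,e_j\rangle|>r\big).
$$
Integrating against $2r\,dr$ proves the claim. ∎
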